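# Short proofs of the Anthapadmanabhan–Barg–Dumer bounds on fingerprinting capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anthapadmanabhan, Barg and Dumer gave the bounds $1/4\le C_{2,2}\le0.322$, $1/12\le C_{3,2}\le0.199$ and $C_{t,2}\le1/(t\ln2)$ on binary fingerprinting capacity, together with single-letter converses for every alphabet. We give short, self-contained proofs of all these bounds. The lower bounds follow from one explicit score whose expectation does not change when innocent users are added to a set. The strong converse follows from one change of measure and Chebyshev's inequality. No joint types, minimax theorem, wringing lemma or earlier coding theorem is used.

## 1. The theorem and its history

### The model

We use the Boneh–Shaw model [3], as formulated in [1]. Fix $t\ge2$ and an alphabet $\Sigma$ of size $q\ge2$. Logarithms, mutual information $I$ and relative entropy $D$ are to base $q$. The binary entropy function, in bits, is $h$.

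A *code* of length $n$ for $M$ users consists of a secret random key $K$ from a finite set, words $f_K(1),\dots,f_K(M)\in\Sigma^n$, and a decoder $\phi_K:\Sigma^n\to\{0,1,\dots,M\}$. Output $0$ means that nobody is accused.

Pirates $u_1,\dots,u_t$, not necessarily distinct, see only their own words. They produce a forgery $\mathbf y\in\Sigma^n$ by any randomized strategy that obeys the *marking assumption*: wherever all their words have the same symbol, $\mathbf y$ has that symbol.

The code is *$\varepsilon$-secure* if, for all pirates and all such strategies,
$$\Pr[\phi_K(\mathbf y)\notin\{u_1,\dots,u_t\}]\le\varepsilon .$$
Let $C_{t,q}(\varepsilon)$ be the supremum of the rates $R$ for which $\varepsilon$-secure codes with $M\ge q^{nR}$ exist for all large $n$. The *capacity* is $C_{t,q}=\inf_{\varepsilon>0}C_{t,q}(\varepsilon)$.

Let $\mathcal W$ be the set of channels $W$ from $\Sigma^t$ to $\Sigma$ with $W(a\mid a,\dots,a)=1$ for every $a$. In single-letter formulas, $Y$ is the output of $W$ on input $X=(X_1,\dots,X_t)$. We write $X_{-i}$ for $X$ with its $i$th entry deleted.

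**Theorem.** Let $0<\varepsilon<1$.

**(a) Lower bounds.** $C_{t,2}\ge 1/(t2^{t-1})$, and the error probability is exponentially small at every rate below $1/(t2^{t-1})$. In particular, $C_{2,2}\ge1/4$ and $C_{3,2}\ge1/12$.

**(b) Strong converse.**
$$C_{t,q}(\varepsilon)\le\min_{W\in\mathcal W}\ \max_{X_1,\dots,X_t\text{ independent}}\ \max_i\ I(X_i;Y\mid X_{-i}).$$

**(c) Binary upper bounds.**
$$C_{2,2}(\varepsilon)\le\log_2\tfrac54<0.322,\qquad C_{3,2}(\varepsilon)<0.189,\qquad C_{t,2}(\varepsilon)\le\log_2\Big(1+\frac1t\Big)<\frac1{t\ln2}.$$

**(d) Weak converse.** Every $\varepsilon$-secure code satisfies
$$(1-\varepsilon)\log M\le nG+\log(2t),\qquad G=\max\ \min_{W\in\mathcal W}I(X;Y\mid K).$$
The maximum is over laws of $(K,X)$ in which $K$ takes values in the key set and $X_1,\dots,X_t$ are i.i.d. given $K$. Consequently
$$C_{t,q}\le\min_{W\in\mathcal W}\ \max_{X_1,\dots,X_t\text{ i.i.d.}}I(X;Y), \tag{1}$$
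$$C_{t,2}\le\max_{0\le p\le1}\Big\{h(p)-\sum_{k=0}^t\binom tkp^k(1-p)^{t-k}h(k/t)\Big\}\le\frac1{t\ln2}. \tag{2}$$

This contains every capacity bound in [1]. Part (a) gives its Theorems 3.1 and 3.2, and (b) is its Theorem 5.1. Parts (a) and (c) give its numerical Theorem 5.4. Part (d) gives its results 4.1–4.3; the finite-length bound there has the weaker constants $1-2t\varepsilon$ and $t\log2$ in place of $1-\varepsilon$ and $\log(2t)$.

### Previous results and proofs

In [1], the lower bounds for $t=2$ and $t=3$ have separate proofs, which count typical pairs and triples. For $t=3$ the argument splits according to the number of pirates in a falsely suspected triple. One case needs a numerically chosen distance threshold, and another is omitted. The strong converse, written out for $t=2$, uses expurgation, Ahlswede's wringing lemma, Augustin's nonstationary strong converse and a continuity argument. The bound $1/(t\ln2)$ needs an appendix on Taylor remainders of $h$.

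Later work went further for vanishing error. Moulin [11], and independently Amiri and Tardos [2] in the binary case, identified the capacity; see also Dumer [4] for related constructions. In the form given by Huang and Moulin [6], the capacity is $1/t$ times the right side of (1). This yields $C_{2,2}=1/4$ and
$$\frac{2}{\pi^2t^2\ln2}\le C_{t,2}\le\frac1{t^2\ln2};$$
see [7] for the asymptotics. The rate $1/(t2^{t-1})$ appears in [6] as a special case of Moulin's theorem, whose proof uses the method of types. We neither use nor reprove the capacity formula. It also cannot replace (b), since it does not hold for large fixed $\varepsilon$ (Section 6).

Simpler decoders have been studied, but their published analyses do not give (a). Minimum-distance decoding was shown to achieve rate $0.188$ for two pirates [9]. Laarhoven's short analysis of joint likelihood scores [8] controls all-innocent tuples, but explicitly leaves open the tuples that mix pirates and innocents.

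### What is new

The contribution is the proofs.

1. **A score that handles all mixed sets at once.** We keep Moulin's idea of maximizing a score with a penalty for each user in the set [11]. We replace his empirical mutual information by the explicit product (3). The identity (4) and Markov's inequality then replace both the case analysis of [1] and the type counting of [11]. The score of the true coalition does not depend on the attack, so no optimization over attacks is needed.

2. **A strong converse without wringing.** The maximum in (b) already allows all inputs but one to be constant. Hence Wolfowitz's classical single-user argument [13] applies directly, for every $t$ and $q$. The numerical bounds follow by substituting rational numbers.

Applying Markov's inequality to exponential scores goes back, in this subject, to Tardos [12]. Scores that average over the missing members of a coalition appear in [10]. Part (d) uses only standard tools and is included for completeness.

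## 2. Proof of (a)

Fix $0<R<r<2^{1-t}/t$. Put $M=\lceil2^{nR}\rceil$ and $L=2^{nr}$, and take $n$ large enough that $t\le M\le L$. Give the users independent uniform words in $\{0,1\}^n$. The key is the list of these words.

**The decoder.** Given $\mathbf y$, consider a set $A$ of at most $t$ users. Let $a_\ell(A)$ be the indicator that every member of $A$ agrees with $\mathbf y$ in position $\ell$. Let $b_\ell(A)$ be the indicator that every member disagrees with $\mathbf y$ there. Define
$$w(A)=\prod_{\ell=1}^n\Big(1+2^{|A|-t}\big(a_\ell(A)-b_\ell(A)\big)\Big). \tag{3}$$
Then $w(A)\ge0$, with strict inequality if $|A|<t$. Also $w(\varnothing)=1$, because both indicators equal $1$ for the empty set.

The decoder finds a set maximizing $w(A)/L^{|A|}$, breaking ties by a fixed rule. If this *winner* is nonempty, the decoder accuses its first member.

Fix a set $P$ of at most $t$ pirates and any strategy. It suffices to show that the winner is probably nonempty and probably contained in $P$.

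**The winner is nonempty.** Fix a set $P'\supseteq P$ of exactly $t$ users, and let $N$ be the number of positions where all their words agree. By the marking assumption, $\mathbf y$ agrees with them there. So these positions contribute a factor $2$ to $w(P')$, and all other positions contribute $1$. Thus
$$w(P')=2^N,\qquad N\sim\operatorname{Binomial}(n,2^{1-t}).$$
The set $P'$ beats the empty set unless $N\le ntr$. Since $tr<2^{1-t}$, this has exponentially small probability by the Chernoff bound.

**The winner contains no innocent user.** Condition on the pirates' words and on $\mathbf y$. The innocent users' bits are still independent fair coins. Adding an innocent user to a set doubles $2^{|A|-t}$ and halves the expectations of $a_\ell$ and $b_\ell$. So it leaves the expectation of each factor in (3) unchanged. The factors are independent, and therefore
$$\mathbb E\,w(A)=w(A\cap P). \tag{4}$$

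Suppose $A$ has $j\ge1$ innocent members. To win, it must do at least as well as $A\cap P$, which means
$$w(A)\ge L^j\,w(A\cap P).$$
Since $w(A\cap P)>0$, identity (4) and Markov's inequality bound the probability of this by $L^{-j}$. At most $2^tM^j$ sets have exactly $j$ innocent members. So the winner contains an innocent user with probability at most
$$2^t\sum_{j=1}^t(M/L)^j\le t2^tM/L,$$
which is exponentially small because $R<r$. ∎

## 3. Proof of (b)

A forgery made without a user's word gives no way to identify that user. We compare the real attack with such a forgery.

**Lemma 1.** Let $W\in\mathcal W$ and $d<\infty$. Suppose there are distributions $Q_i(\cdot\mid x_{-i})$ on $\Sigma$ such that
$$D\big(W(\cdot\mid x)\,\big\|\,Q_i(\cdot\mid x_{-i})\big)\le d\qquad\text{for all }i\text{ and all }x\in\Sigma^t. \tag{5}$$
Then $C_{t,q}(\varepsilon)\le d$ for every $0<\varepsilon<1$.

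*Proof.* Take an $\varepsilon$-secure code. Choose pirates $U_1,\dots,U_t$ uniformly, independently of each other and of $K$. Let $X^\ell\in\Sigma^t$ be their symbols in position $\ell$. They form $\mathbf Y=(Y^1,\dots,Y^n)$ by drawing each $Y^\ell$ independently from $W(\cdot\mid X^\ell)$. This obeys the marking assumption, so for some $i$,
$$\Pr[\phi_K(\mathbf Y)=U_i]\ge\delta:=(1-\varepsilon)/t .$$

In a second experiment, draw each $Y^\ell$ from $Q_i(\cdot\mid X^\ell_{-i})$ instead. Now $(K,\mathbf Y)$ is independent of $U_i$, so $\phi_K(\mathbf Y)=U_i$ has probability at most $1/M$.

The log-likelihood ratio of the first experiment to the second is
$$Z=\sum_{\ell=1}^n\log\frac{W(Y^\ell\mid X^\ell)}{Q_i(Y^\ell\mid X^\ell_{-i})}.$$
In the first experiment, given $K,U_1,\dots,U_t$, the summands are independent and have means at most $d$. By (5), $Q_i$ is positive wherever $W$ is, so the summands take values in a fixed finite set of real numbers. Their variances are therefore bounded by a constant $v>0$ that does not depend on the code.

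Put $s=\sqrt{2nv/\delta}$. Chebyshev's inequality gives $\Pr[Z>nd+s]\le\delta/2$. Every outcome with $Z\le nd+s$ is at most $q^{nd+s}$ times as likely in the first experiment as in the second. Hence
$$\delta\le\frac\delta2+\frac{q^{nd+s}}M,$$
so $\log M\le nd+s+\log(2/\delta)=nd+O(\sqrt n)$. ∎

The distributions $Q_i$ come from a textbook fact [5, Theorem 4.5.1], whose proof we include.

**Lemma 2.** Suppose a finite channel has output law $T_a$ on input $a$, and let $c$ be its maximum mutual information. Then some distribution $Q$ satisfies $D(T_a\|Q)\le c$ for every $a$.

*Proof.* Let $\pi$ be a maximizing input law and $Q$ its output law. For $0<\lambda<1$, use input $a$ with probability $\lambda$, and otherwise draw the input from $\pi$. The output law becomes $Q_\lambda=\lambda T_a+(1-\lambda)Q$, and the mutual information is
$$\lambda D(T_a\|Q_\lambda)+(1-\lambda)\sum_b\pi(b)D(T_b\|Q_\lambda)\le c .$$
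The sum over $b$ equals $c+D(Q\|Q_\lambda)\ge c$. Thus $D(T_a\|Q_\lambda)\le c$. Let $\lambda\to0$. ∎

To prove (b), fix $W$ and let $d$ be the double maximum in (b). Constants are independent random variables. So for each $i$ and each fixed $x_{-i}$, the channel $x_i\mapsto W(\cdot\mid x)$ has maximum mutual information at most $d$. Lemma 2 supplies distributions satisfying (5), and Lemma 1 gives $C_{t,q}(\varepsilon)\le d$. ∎

## 4. Proof of (c)

Only Lemma 1 is needed. Let $W$ output $1$ with probability $\theta_k$ when $k$ of its $t$ inputs are $1$. Let $Q_i$ output $1$ with probability $\rho_k$ when $k$ of its $t-1$ inputs are $1$. Identifying a Bernoulli law with its mean, (5) says
$$D(\theta_k\|\rho_k)\le d\quad\text{and}\quad D(\theta_{k+1}\|\rho_k)\le d\qquad(0\le k<t).$$

**Two pirates.** Take $\theta=(0,\frac12,1)$ and $\rho=(\frac15,\frac45)$. All four divergences equal $\log_2\frac54=0.3219\ldots$

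**Three pirates.** Take $\theta=(0,\frac14,\frac34,1)$ and $\rho=(\frac1{10},\frac12,\frac9{10})$. Up to exchanging the symbols $0$ and $1$, the divergences are
$$\begin{aligned}
D(0\|\tfrac1{10})&=\log_2\tfrac{10}9<0.153,\\
D(\tfrac14\|\tfrac1{10})&=\tfrac14\log_2\tfrac{625}{432}<0.134,\\
D(\tfrac14\|\tfrac12)&=\tfrac14\log_2\tfrac{27}{16}<0.189.
\end{aligned}$$

**Any number of pirates.** Take $\theta_k=k/t$ and $\rho_k=(k+1)/(t+1)$. If $x_{-i}$ contains $k$ ones, then
$$W(1\mid x)\le\frac{k+1}t=\Big(1+\frac1t\Big)\rho_k,\qquad W(0\mid x)\le\frac{t-k}t=\Big(1+\frac1t\Big)(1-\rho_k).$$
The ratio $W/Q_i$ never exceeds $1+1/t$, so (5) holds with $d=\log_2(1+1/t)$. ∎

The value $0.199$ in [1] is a rounding of $\log_2\frac{31}{27}=0.1993\ldots$, obtained from $\theta_k=k/3$. Our choice of $\theta$ proves the inequality as printed there.

## 5. Proof of (d)

Choose $U=(U_1,\dots,U_t)$ as in Lemma 1. Given $K$, the entries of $X^\ell$ are i.i.d. In position $\ell$, let the pirates use a channel $W_\ell\in\mathcal W$ minimizing $I(X^\ell;Y^\ell\mid K)$, with independent randomness in different positions. This choice depends on the code but not on the value of the key. By subadditivity of entropy,
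$$I(U;K,\mathbf Y)=H(\mathbf Y\mid K)-\sum_\ell H(Y^\ell\mid X^\ell,K)\le\sum_\ell I(X^\ell;Y^\ell\mid K)\le nG .$$

The decoder names a pirate with probability $\alpha\ge1-\varepsilon$. If $U$ were independent of $(K,\mathbf Y)$, it would do so with probability $\beta\le t/M$. Applying the data-processing inequality to this event, as in the usual proof of Fano's inequality, gives
$$I(U;K,\mathbf Y)\ge D(\alpha\|\beta)\ge\alpha\log\frac Mt-\log2\ge(1-\varepsilon)\log M-\log(2t).$$
This proves the first assertion.

The quantity $I(X;Y\mid K)$ is an average of mutual informations with i.i.d. inputs. So $G$ is at most the right side of (1), whatever the key set. Letting $n\to\infty$ and then $\varepsilon\to0$ proves (1).

Substituting $\theta_k=k/t$ into (1) gives the first inequality in (2). The expression in braces vanishes for $p\in\{0,1\}$. For other $p$ it equals $\mathbb E\,D(B/t\,\|\,p)$, where $B\sim\operatorname{Binomial}(t,p)$. The inequality $\ln z\le z-1$ gives
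$$\mathbb E\,D(B/t\,\|\,p)\le\frac{\mathbb E(B/t-p)^2}{p(1-p)\ln2}=\frac1{t\ln2}.$$
This completes the proof of the Theorem. ∎

## 6. A complement: the two-pirate strong converse is sharp

This section is not needed for the Theorem. It shows that $\log_2\frac54$ is the best bound valid for all $\varepsilon<1$, although the capacity formula gives $C_{2,2}=1/4$. I have not seen this observation elsewhere.

**Proposition.** If $3/4<\varepsilon<1$, then $C_{2,2}(\varepsilon)=\log_2\frac54$.

*Proof.* The upper bound is (c). For the lower bound, let $m=\lfloor n/5\rfloor$. The key consists of the following independent choices:

- a uniform word $\mathbf z\in\{0,1\}^n$;
- for each user, a fair coin declaring that user *idle* or *active*;
- for each user $u$, a uniform set $S_u$ of $2m$ positions.

Idle users receive $\mathbf z$. An active user $u$ receives $\mathbf z$ with the positions in $S_u$ flipped. The decoder computes $T=\{\ell:y_\ell\ne z_\ell\}$ and accuses $u$ if $u$ is the only user with $T\subseteq S_u$.

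Let $E$ be the event that exactly one pirate is active and $|T|\ge m$. For a lone pirate, $\Pr[E]=1/2$.

For two distinct pirates, exactly one is active with probability $1/2$; condition on this. Whichever pirate is active, their ordered pair of words is uniform among pairs at distance $2m$. So the identity of the idle pirate is a fair coin, independent of the two words and of $\mathbf y$. At least one of the two words is at distance at least $m$ from $\mathbf y$, and the idle pirate's word is $\mathbf z$. Thus $|T|\ge m$ has conditional probability at least $1/2$, and $\Pr[E]\ge1/4$.

On $E$, the marking assumption gives $T\subseteq S_u$ for the active pirate $u$. Every other set $S_v$ had no influence on $T$, so it contains $T$ with probability at most
$$\binom{2m}m\Big/\binom nm=2^{\,n(2/5-h(1/5))+o(n)}=(4/5)^n\,2^{o(n)} .$$
By the union bound, at every rate below $\log_2\frac54$ the decoder succeeds with probability at least $1/4-o(1)$. ∎

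## References

1. N. P. Anthapadmanabhan, A. Barg and I. Dumer, On the fingerprinting capacity under the marking assumption, *IEEE Trans. Inform. Theory* 54 (2008). arXiv:cs/0612073.
2. E. Amiri and G. Tardos, High rate fingerprinting codes and the fingerprinting capacity, *Proc. SODA*, 2009.
3. D. Boneh and J. Shaw, Collusion-secure fingerprinting for digital data, *IEEE Trans. Inform. Theory* 44 (1998).
4. I. Dumer, Equal-weight fingerprinting codes, in *Coding and Cryptology*, Springer, 2009.
5. R. G. Gallager, *Information Theory and Reliable Communication*, Wiley, 1968.
6. Y.-W. Huang and P. Moulin, Saddle-point solution of the fingerprinting capacity game under the marking assumption, *Proc. ISIT*, 2009. arXiv:0905.1375.
7. Y.-W. Huang and P. Moulin, On the saddle-point solution and the large-coalition asymptotics of fingerprinting games. arXiv:1011.1261.
8. T. Laarhoven, Capacities and capacity-achieving decoders for various fingerprinting games. arXiv:1401.5688.
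9. S.-C. Lin, M. Shahmohammadi and H. El Gamal, Fingerprinting with minimum distance decoding. arXiv:0710.2705.
10. P. Meerwald and T. Furon, Towards joint decoding of binary Tardos fingerprinting codes. arXiv:1104.5616.
11. P. Moulin, Universal fingerprinting: capacity and random-coding exponents. arXiv:0801.3837.
12. G. Tardos, Optimal probabilistic fingerprint codes, *Proc. STOC*, 2003.
13. J. Wolfowitz, The coding of messages subject to chance errors, *Illinois J. Math.* 1 (1957).
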